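\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\EFX}{\textsc{EFX}}
\newcommand{\EQX}{\textsc{EQX}}
\newcommand{\EFone}{\textsc{EF1}}
\newcommand{\EQone}{\textsc{EQ1}}

\title{Short Proofs of Simultaneous Envy and Equitability Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosseini, Pathak, Xia, and Zhang recently proved that normalized binary goods can be divided among up to seven agents, in polynomial time, so that the outcome is both envy-free and equitable up to one good (\EFone{}+\EQone{}).
Their proof uses network flow, reachability in a residual graph, and a swap phase, and it passes through seven lemmas.
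We prove the same theorem, including the running time, from one short lemma and a direct count.
The idea is to make the total value of the unallocated goods locally minimal, moving at most three goods at a time.
The argument also covers any number of agents when each good is approved by at most one agent or by all but at most three.
We further give a short proof of their \EFX{}+\EQX{} guarantee for binary chores.
\end{abstract}

\section{Introduction}

An agent can object to a division of indivisible items in two ways.
She may prefer another bundle to her own, or she may find that another agent is better off than she is.
\emph{Envy-freeness} rules out the first objection, and \emph{equitability} rules out the second.
For additive goods, each can be guaranteed up to one item; these relaxations are called \EFone{} and \EQone{}.

\citet{HPXZ} showed that the two relaxations can conflict, even when every value is $0$ or $1$ and all agents approve the same number of goods.
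Their counterexample in this \emph{normalized binary} setting has 113 agents.
Their main positive result is that no conflict arises with seven or fewer agents, and that an \EFone{}+\EQone{} allocation can then be found in polynomial time.

The obstacle is that equitability may force some goods to go to agents who do not want them, and these goods must be spread thinly enough to avoid envy.
The known proof first computes a globally optimal partial allocation and then studies the structure of everything reachable from the leftover goods.
This suggests a question:

\begin{quote}
\textit{Is there a simple local reason why every leftover good has somewhere to go?}
\end{quote}

\subsection{Contributions}

We give such a reason. All proofs are self-contained and invoke no outside result.

\paragraph{Goods.}
Our main contribution is a short proof of the seven-agent theorem \citep[Theorem~3]{HPXZ}, stated here as Theorem~\ref{thm:goods}.
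We hand out approved goods in nearly equal numbers and use a single potential, the total value that the agents assign to the leftovers.
Once no move of at most three goods lowers this potential, the leftovers can be placed greedily.
To see that a given leftover fits, it suffices to look at its approvers and at the approvers of the goods they hold.

Table~\ref{tab:compare} lists what this removes from the earlier proof.
In particular, the local search does not compute the earlier optimum by other means: a local minimum can lie below the egalitarian level (Appendix~\ref{app:local}), and it still suffices.
The proof also yields a guarantee for arbitrarily many agents (Corollary~\ref{cor:any}).

\paragraph{Chores.}
As a secondary result, we reprove that binary chores admit an \EFX{}+\EQX{} allocation in polynomial time \citep[Theorem~6]{HPXZ}; see Theorem~\ref{thm:chores}.
The earlier algorithm repeatedly calls a subroutine, tracks who last changed each bundle, and takes chores back.
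Ours has one loop, and every assignment is final.

\begin{table}[t]
\centering
\small
\caption{The two proofs of the seven-agent theorem.}
\label{tab:compare}
\smallskip
\begin{tabular}{lll}
\toprule
Step & \citet{HPXZ} & This paper\\
\midrule
Partial allocation & egalitarian optimum, by flow & any local minimum\\
Repair before completion & swap phase with its own invariants & none\\
Agents examined & all those reachable from the leftovers & two approval steps from one good\\
Bound on $n$ & ceiling inequalities, with subcases & $(n-2)^2<4n$ and $n^2<8n$\\
Supporting lemmas & seven & one\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

We discuss only the work on which our arguments draw or to which they are closest; \citet{survey} survey the area.

\paragraph{Envy-freeness, equitability, and their relaxations.}
\EFone{} originates with \citet{lipton} and \citet{budish}, and \EFX{} with \citet{caragiannis}.
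\citet{freeman19,freeman20} study \EQone{} and \EQX{} for goods and for chores, including their compatibility with efficiency and with envy-based notions.

\paragraph{Simultaneous guarantees for binary goods.}
The only earlier proof of Theorem~\ref{thm:goods} that we know is that of \citet{HPXZ}, who also give separate arguments for three and for five agents.
We keep their overall plan: give every agent $B-1$ or $B$ approved goods, add the rest under a value cap of $B$, and use normalization to limit the number of bundles at the cap.
The idea of exchanging a held good for a more widely approved one is also theirs, and our two counts play the roles of their proper-type and full-type cases.
What is new is that one potential replaces both the flow and the swap phase, and that a small neighborhood of each good replaces the reachable set.

\paragraph{Transfer paths and partial allocations.}
Passing goods along a path of agents is a standard tool for binary valuations \citep{barman,halpern}; we need only paths with at most three goods.
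Improving a partial allocation through exchanges with a pool of unallocated goods is familiar from work on \EFX{} \citep{charity}.

\paragraph{Binary chores.}
\citet{tao} compute \EFX{} and Pareto-optimal allocations of binary chores, and \citet{lin} extend this to weighted agents by local search.
Our algorithm begins by sharing the universally disliked chores equally, as do algorithms of \citet{tao} and \citet{HPXZ}.
The use of a shrinking set of active agents comes from the latter paper.

\section{Preliminaries}

\paragraph{Problem instance.}
There is a set $N$ of $n\ge1$ agents and a set $M$ of $m$ items.
Agent $i$ has an additive valuation $v_i$.
For \emph{binary goods}, each $v_i(g)$ is $0$ or $1$.
Agent $i$ \emph{approves} $g$ if $v_i(g)=1$, and $\tau(g)$ denotes the possibly empty set of agents who approve $g$.
The instance is \emph{normalized} if all agents approve the same number of goods, which we call $k$.
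For \emph{binary chores}, each $v_i(c)$ is $0$ or $-1$, and $i$ \emph{dislikes} $c$ if $v_i(c)=-1$.

\paragraph{Allocation.}
A \emph{partial allocation} $P=(P_i)_{i\in N}$ consists of pairwise disjoint bundles.
Its \emph{pool} is $R=M\setminus\bigcup_iP_i$.
An \emph{allocation} is a partial allocation with an empty pool.

\paragraph{Fairness.}
An allocation $A$ of goods is \EFone{} if, for all $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_j\setminus\{g\})\le v_i(A_i)$.
It is \EQone{} if the same holds with $v_j(A_j\setminus\{g\})$ on the left.
An allocation $A$ of chores is \EFX{} if $v_i(A_i\setminus\{c\})\ge v_i(A_j)$ for all $i,j$ and all $c\in A_i$, including chores of value zero.
It is \EQX{} if the same holds with $v_j(A_j)$ on the right.

\section{Guarantees for Binary Valuations}\label{sec:main}

\subsection{Goods}

\paragraph{Algorithm description.}
Call a partial allocation \emph{level} if every agent approves all the goods she holds and the bundle sizes differ by at most one.
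The potential of a partial allocation $P$ with pool $R$ is
\[
\Phi(P)=\sum_{i\in N}v_i(R)=\sum_{g\in R}|\tau(g)|.
\]
A level partial allocation is \emph{stable} if no level partial allocation of smaller potential can be obtained from it by moving at most three goods among the bundles and the pool.
Algorithm~\ref{alg:goods} finds a stable partial allocation and completes it greedily.

\begin{algorithm}[ht]
\caption{\textsc{Improve-and-Complete}}
\label{alg:goods}
\begin{algorithmic}[1]
\REQUIRE Normalized binary goods and $n\le7$ agents
\STATE Start with $P_i=\emptyset$ for all $i$.
\STATE While $P$ is not stable, move at most three goods so that $P$ stays level and $\Phi(P)$ decreases.
\STATE Set $B\gets1+\min_i|P_i|$ and $A\gets P$.
\STATE For each good $g$ in the pool, add $g$ to any bundle $A_j$ with $v_i(A_j)<B$ for all $i\in\tau(g)$.
\RETURN $A$.
\end{algorithmic}
\end{algorithm}

We must show that line~4 always finds a bundle. The following bound on $k$ is the only preparation needed.

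\begin{lemma}\label{lem:local}
Let $P$ be stable, let $B=1+\min_i|P_i|$, and let $g$ be a good in the pool.
Put $T=\tau(g)$, and let $S\supseteq T$ be the set of agents who approve some good in $\{g\}\cup\bigcup_{i\in T}P_i$.
Then $|P_j|=B$ for every $j\in S$, and $k<(n-|S|)B$.
\end{lemma}

\begin{proof}
Let $p$ be any agent with $|P_p|=B-1$.
She approves no good in the pool, since giving it to her would keep $P$ level and lower $\Phi$.

Any $j\in S$ can gain an approved good, with $g$ leaving the pool and all other bundle sizes unchanged.
If $j\in T$, give her $g$.
Otherwise she approves some $h\in P_i$ with $i\in T$; give $h$ to $j$ and $g$ to $i$.
This moves at most two goods and lowers $\Phi$.
If $j=p$, the result is level.
If $j\ne p$ and $p$ approves a good in $P_j$, then passing that good on to $p$, as a third move, makes the result level.
Stability rules out both possibilities.

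Thus no agent with $B-1$ goods lies in $S$, which is the first claim.
Moreover, all $k$ goods approved by $p$ lie in the $n-|S|$ bundles of agents outside $S$.
Each of these bundles has at most $B$ goods, and one of them, $P_p$, has fewer.
\end{proof}

\begin{theorem}[\citealp{HPXZ}]\label{thm:goods}
Every normalized binary goods instance with $n\le7$ has an \EFone{}+\EQone{} allocation, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:goods}.
The potential is an integer between $0$ and $nm$, so line~2 makes at most $nm$ improvements.
Each is found by trying $O(n^3m^3)$ candidates, so the running time is polynomial.
After line~3,
\begin{equation}\label{eq:cap}
v_i(A_i)\ge B-1\quad\text{and}\quad v_i(A_j)\le B\qquad\text{for all }i,j\in N,
\end{equation}
and every assignment in line~4 preserves \eqref{eq:cap}.

Consider the moment when line~4 handles a good $g$.
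Define $T$ and $S$ from $P$ and $g$ as in Lemma~\ref{lem:local}, and let $q=|T|$.
Say that $i\in T$ \emph{blocks} $A_j$ if $v_i(A_j)=B$; any unblocked bundle can receive $g$.
Since $v_i(M)=k<(n-|S|)B$, each agent in $T$ blocks at most $n-|S|-1$ bundles.

If $S\ne T$, then $|S|\ge q+1$, so the number of blocked bundles is at most
\begin{equation}\label{eq:first}
q(n-q-2)\le\frac{(n-2)^2}{4}<n.
\end{equation}

If $S=T$, then $\tau(h)\subseteq T$ for every $h\in P_i$ with $i\in T$.
In fact $\tau(h)=T$, as otherwise replacing $h$ by $g$ in $P_i$ would keep $P$ level and lower $\Phi$.
Since $|P_i|=B$ for $i\in T$, all agents in $T$ block the same $q$ bundles $A_i$, $i\in T$.
Each of them blocks at most $n-2q-1$ others, so the number of blocked bundles is at most
\begin{equation}\label{eq:second}
q+q(n-2q-1)=q(n-2q)\le\frac{n^2}{8}<n.
\end{equation}

Hence every good is placed, and the output is an allocation satisfying \eqref{eq:cap}.
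Take agents $i,j,\ell$ with $A_j\neq\emptyset$.
Remove from $A_j$ a good approved by $\ell$, or any good if there is none.
What remains is worth at most $B-1\le v_i(A_i)$ to $\ell$.
The choice $\ell=i$ gives \EFone{}, and $\ell=j$ gives \EQone{}.
\end{proof}

The hypothesis $n\le7$ was used only for the last inequalities in \eqref{eq:first} and \eqref{eq:second}.
With eight agents, line~4 can fail (Appendix~\ref{app:eight}).
It always succeeds, however, for goods with very few or very many approvers.

\begin{corollary}\label{cor:any}
Consider a normalized binary goods instance with any number $n$ of agents, in which each good has at most one approver or at least $n-3$ approvers.
Then an \EFone{}+\EQone{} allocation exists and can be found in polynomial time.
\end{corollary}

\begin{proof}
It suffices that $q(n-q-2)$ and $q(n-2q)$ are both less than $n$.
This is clear for $q\le1$.
For $q\ge\max\{2,n-3\}$, the second quantity is at most the first, which equals $n-3$ if $q=n-3$ and is nonpositive otherwise.
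\end{proof}

\subsection{Chores}

This subsection is independent of the previous one and assumes neither normalization nor a bound on $n$.

\begin{theorem}[\citealp{HPXZ}]\label{thm:chores}
Every binary chores instance has an \EFX{}+\EQX{} allocation, and one can be found in polynomial time.
\end{theorem}

\paragraph{Notation.}
We maintain a set $L$ of \emph{active} agents, initially $N$.
At any moment, $D$ is the set of unallocated chores disliked by everyone in $L$.
For $i\in L$, let $D_i\supseteq D$ be the set of unallocated chores disliked by everyone in $L\setminus\{i\}$.

\paragraph{Algorithm description.}
There are four steps. We call the chores assigned in Steps~2 and~3 \emph{extra} chores.
\begin{enumerate}
\item Let $t=\lfloor|D|/n\rfloor$, and give every agent $t$ chores from $D$.
\item While $D\ne\emptyset$ and some $i\in L$ has $|D_i|<|L|$, give $i$ one chore from $D$ and remove her from $L$.
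\item If $D\ne\emptyset$, fix any $a\in L$. Give each active agent one chore from $D_a$, so that all of $D$ is used and the chore of $a$ comes from $D$.
\item Give each remaining chore to an active agent who values it at zero.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
After Step~1 we have $|D|<|L|$.
An iteration of Step~2 preserves this, because the new $D$ is the old $D_i$ minus one chore.
In particular, $L$ stays nonempty and there are fewer than $n$ iterations.
From now on, $L$, $D$, and $D_i$ denote the sets at the end of Step~2.
If $D\neq\emptyset$, then
\begin{equation}\label{eq:chores}
0<|D|<|L|\le|D_i|\qquad\text{for all }i\in L,
\end{equation}
so Step~3 is possible.
Step~4 is possible because no chore of $D$ remains.
The running time is clearly polynomial.

By Step~1, every bundle is worth at most $-t$ to every agent.
So both fairness conditions hold for any agent whose utility is at least $-t$ after she drops any one chore.
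This covers the inactive agents, who hold exactly $t+1$ chores.
If $D=\emptyset$, it also covers the active agents, whose utility is $-t$.

Suppose $D\ne\emptyset$.
Every agent now has exactly one extra chore and dislikes it, so all utilities equal $-(t+1)$ and \EQX{} holds.
It remains to show that active agents value every bundle at $-(t+1)$ or less.
An active agent other than $a$ dislikes all the extra chores, so this holds for her.
Agent $a$ dislikes her own extra chore and those of the inactive agents.
For an active $j\ne a$, use \eqref{eq:chores} to pick $c\in D_j\setminus D$.
Agent $j$ is the only active agent who values $c$ at zero.
Hence $c\notin D_a$, and Step~4 gives $c$ to $j$.
Since $a$ dislikes $c$, we get $v_a(A_j)\le-(t+1)$.
\end{proof}

\section{Concluding Remarks}

The seven-agent guarantee needs no global optimization: it follows from local minimality of the value of the pool.
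We have not narrowed the gap between seven agents and the 113-agent counterexample of \citet{HPXZ}.
Appendix~\ref{app:eight} shows that a better minimizer of $\Phi$ is not enough for our algorithm to reach eight agents.
A natural next step is a potential that also records how the allocated goods are grouped into bundles.

\section*{AI Usage Disclosure}
The proofs and the text were produced by an AI model. They have not been refereed or checked in a proof assistant.

\appendix

\section{Examples for Section~\ref{sec:main}}

Neither example is used in the proofs.

\subsection{Stability Does Not Imply Egalitarian Optimality}\label{app:local}

Take seven agents and goods $g_1,\dots,g_8$, where agent $i$ approves $g_i$ and $g_{i+1}$.
All agents can receive an approved good at the same time.
Instead, give $g_2,g_3,g_4$ to agents $1,2,3$ and $g_5,g_6,g_7$ to agents $5,6,7$, respectively.
This partial allocation is level, leaves agent~4 with nothing, and has $\Phi=2$.

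A level partial allocation with $\Phi<2$ assigns at least seven goods, so it gives everyone a good.
By symmetry, suppose that agent~4 gets $g_4$.
Then agents $3,2,1$ must get $g_3,g_2,g_1$, so four goods move.
The original partial allocation is therefore stable.

\subsection{What Fails with Eight Agents?}\label{app:eight}

We adapt the eight-agent example of \citet[Appendix~A.5]{HPXZ}.
The goods form disjoint sets $O_1,\dots,O_5$ of size three, $O_6$ of size two, and $C$ of size eight.
Agents $1,\dots,6$ approve $O_1\cup\dots\cup O_6$.
Agent~7 approves $C\cup O_1\cup O_2\cup O_3$.
Agent~8 approves $C\cup O_4\cup O_5\cup O_6$ and one good of $O_1$.
Thus $k=17$.

Give $O_j$ to agent $j$ for $j\le6$, and give three goods of $C$ to each of agents 7 and~8.
In any level partial allocation, one of the first six agents holds at most two goods.
So agents 7 and~8 hold at most three each, and at least two goods of $C$ stay in the pool.
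Our choice therefore minimizes $\Phi$ over all level partial allocations.
Here $B=3$, and the only unblocked bundle for a good of $C$ is that of agent~6.
Once it receives the first leftover, agent~8 blocks it too, and line~4 cannot place the second.
This is a limit of Algorithm~\ref{alg:goods}, not a non-existence result.

\end{document}
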